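\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Almost Gorenstein Rees algebras\\ over non-Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

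\begin{document}
\sloppy
\maketitle

\begin{abstract}
Goto, Rahimi, Taniguchi and Truong conjectured that a Cohen-Macaulay local ring is Gorenstein if the Rees algebra of an ideal is an almost Gorenstein graded ring. Height two is known to be exceptional. We disprove the conjecture in every height at least three, and show that the base ring need not even be almost Gorenstein. We also find conditions which every counterexample of height at least three satisfies. They prove the conjecture for the maximal ideal and for all ideals whose associated graded ring has $a$-invariant at most $-2$. Finally, we disprove a conjecture of Goto, Matsuoka, Taniguchi and Yoshida on $p_g$-ideals.
\\
Keywords: almost Gorenstein, Rees algebra, canonical module, Ulrich module, $p_g$-ideal
\\
MSC: 13H10, 13A30, 13H15
\end{abstract}

\section{Introduction}

The Gorenstein property of a Rees algebra is a strong condition on the base ring. Let $(A,\mm)$ be a Cohen-Macaulay local ring and $I$ an ideal of height at least two. By the work of Goto and Shimoda \cite{gs} and Ikeda \cite{ike}, the Rees algebra $\RR(I)=A[It]$ is Gorenstein if and only if the associated graded ring $G(I)$ is Gorenstein with $a$-invariant $-2$. In that case $A$ is Gorenstein too.

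Almost Gorenstein rings were introduced in dimension one by Barucci and Fr\"oberg \cite{bf} and by Goto, Matsuoka and Phuong \cite{gmp}, and in all dimensions by Goto, Takahashi and Taniguchi \cite{gtt}. Rees algebras were among the first rings to be tested. Let $I$ be generated by a subsystem of parameters of length at least three. Then $\RR(I)$ is an almost Gorenstein graded ring only if $A$ is regular. This was shown for Gorenstein $A$ in \cite{gtt,gmty1}. Goto, Rahimi, Taniguchi and Truong \cite[Theorem 1.3]{grtt} removed the Gorenstein hypothesis and proposed that it is automatic for every ideal.

\begin{conj}[{\cite[Conjecture 1.4]{grtt}}]\label{conj}
Let $A$ be a Cohen-Macaulay local ring which is a quotient of a Gorenstein local ring, and $I$ a proper ideal with $\height I\geq3$. If $\RR(I)$ is an almost Gorenstein graded ring, then $A$ is Gorenstein.
\end{conj}

The arXiv version of \cite{grtt} allows $\height I=2$. That case has to be excluded, because $\RR(\mm)$ is almost Gorenstein for every two-dimensional rational singularity \cite[Corollary 1.5]{gmty2}. In height at least three, we know of no earlier counterexample, and of no earlier proof beyond the ideals treated in \cite{grtt}.

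We settle Conjecture \ref{conj} in the negative and locate its failure.
\begin{enumerate}
\item For every field $k$ and every $d\geq3$, there is a counterexample over $k$ in which $\dim A=d$, the ideal $I$ is $\mm$-primary with $d+1$ generators, and $A$ is not even almost Gorenstein. This $A$ is a normal domain if the characteristic is not $2$. There are also counterexamples with $A$ of arbitrarily large type.
\item For $d=3$ there is a counterexample in which both $A$ and $\RR(I)$ are normal toric rings.
\item In every counterexample, $a(G(I))=-1$ and the canonical module of $G(I)$ has a minimal generator of degree at least $\height I$. Consequently the conjecture is true for $I=\mm$, and it is true whenever $a(G(I))\leq-2$.
\end{enumerate}
See Theorems \ref{thm:counter}, \ref{thm:toric} and \ref{thm:nec} and Corollary \ref{cor:true}. In height two, Goto, Matsuoka, Taniguchi and Yoshida \cite[Conjecture 2.3]{gmty2} conjectured that the Rees algebra of every $p_g$-ideal is an almost Gorenstein graded ring. We show that this is false as well. See Theorem \ref{thm:pg}.

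Our method is taken from Miyazaki's classification of almost Gorenstein Hibi rings \cite{miy}. Starting from a formula of Higashitani \cite{hig}, he observed that the degrees of the generators of the Ulrich cokernel $C$ of $R\to K_R(-a)$ are distributed symmetrically. In the non-level case this forces a generator of $K_R$ in an extremely high degree, and that generator dictates the shape of the ring. A Rees algebra is not standard graded over a field, so we apply the symmetry to the bigraded module obtained from $C$ by the filtration by powers of the graded maximal ideal. The extreme generator found in this way tells us how to build the counterexamples.

The plan of the paper is the following. Section \ref{sec:prel} contains the facts we need on canonical modules and Ulrich modules. The necessary conditions are proved in Section \ref{sec:nec}. The counterexamples of arbitrary height are constructed in Section \ref{sec:counter}, and the toric one in Section \ref{sec:toric}. Section \ref{sec:pg} treats $p_g$-ideals.

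\section{Preliminaries}\label{sec:prel}

Rings are commutative and Noetherian, and modules are finitely generated. We write $\ell$ for length, $\mu$ for the minimal number of generators and $e$ for multiplicity. Over a graded ring whose degree zero part is local, $\mu$ and $e$ refer to the graded maximal ideal. A nonzero Cohen-Macaulay module $C$ satisfies $\mu(C)\leq e(C)$, and is called \emph{Ulrich} if equality holds.

\begin{definition}[\cite{gtt}]
A Cohen-Macaulay local ring $A$ with canonical module $K_A$ is \emph{almost Gorenstein} if there is an injection $A\to K_A$ whose cokernel is zero or Ulrich. A Cohen-Macaulay graded ring $R$ with $R_0$ local and graded canonical module $K_R$ is an \emph{almost Gorenstein graded ring} if there is an injection $R\to K_R(-a(R))$ of degree zero whose cokernel is zero or Ulrich.
\end{definition}

\begin{fact}[{\cite[Lemma 3.1 and Corollary 3.10]{gtt}}]\label{fac:gtt}
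Let $(A,\mm)$ be a Cohen-Macaulay local ring and $0\to A\to K_A\to D\to0$ an exact sequence with $D\neq0$. Then $D$ is Cohen-Macaulay of dimension $\dim A-1$. If $D$ is Ulrich and the image of $1$ lies in $\mm K_A$, then $A$ is regular.
\end{fact}

Now let $(A,\mm)$ be a Cohen-Macaulay local ring of dimension $d$ with a canonical module, and $I$ a proper ideal of positive height. Put $R=\RR(I)$, $G=G(I)$ and $\MM=\mm+R_+$.

\begin{fact}[{\cite{ti}, \cite{tvz}, \cite[Section 2]{gi}}]\label{fac:filt}
Suppose that $R$ is Cohen-Macaulay. Then $G$ is Cohen-Macaulay with $a(G)<0$, and there are submodules $K_A=\omega_0\supseteq\omega_1\supseteq\cdots$ with $I\omega_j\subseteq\omega_{j+1}$ such that
$$
K_R\cong\bigoplus_{j\geq1}\omega_jt^j,\qquad K_G\cong\bigoplus_{j\geq1}\omega_{j-1}/\omega_j .
$$
In particular $a(R)=-1$, and $a(G)=-1$ if and only if $\omega_1\neq K_A$.
\end{fact}

\begin{lemma}\label{lem:top}
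Suppose that $R$ is Cohen-Macaulay.
\begin{enumerate}
\item If the largest degree $j$ of a minimal generator of $K_R$ is at least $2$, then $K_G$ has a minimal generator of degree $j+1$.
\item Let $I$ be $\mm$-primary, let $Q$ be a parameter ideal which is a reduction of $I$, and put $\overline G=G/(Qt)G$. Then $[K_G/(Qt)K_G]_j$ is the Matlis dual of $\overline G_{d-j}$. The module $K_G$ is generated in degrees at most $d$, and it has a minimal generator of degree $d$ if and only if $\overline G$ has a nonzero socle element of degree $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By the choice of $j$ and Nakayama's lemma, $\omega_{j+1}=I\omega_j\subseteq\mm\omega_j$. Hence $[K_G/\MM K_G]_{j+1}=\omega_j/(\mm\omega_j+I\omega_{j-1})=[K_R/\MM K_R]_j\neq0$.

2. The ideal $(Qt)G$ is generated by a regular sequence of $d$ elements of degree one. So $(K_G/(Qt)K_G)(d)$ is the canonical module of the Artinian ring $\overline G$, that is, its graded Matlis dual. Minimal generators of the dual correspond to socle elements.
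\end{proof}

Next we turn to Ulrich modules. We may always enlarge the residue field. When it is infinite, a Cohen-Macaulay module $C\neq0$ is Ulrich if and only if, after localizing, $\MM C=(\theta)C$ for some system of parameters $\theta$ of $C$.

\begin{lemma}\label{lem:dual}
Let $W$ be an Ulrich module of dimension $\dim R'-1$ over a Cohen-Macaulay ring $R'$ with a canonical module. Then $\Ext^1_{R'}(W,K_{R'})$ is Ulrich.
\end{lemma}
\begin{proof}
This module is Cohen-Macaulay and has the same dimension and multiplicity as $W$. Its number of generators is the type of $W$. That type is $\mu(W)$, because $W/(\theta)W$ is a vector space.
\end{proof}

Let $(\Lambda,\mm_0)$ be a regular local ring of dimension $u$ with infinite residue field $k$. Let $P=\Lambda[Y_1,\ldots,Y_v]$ with $\deg Y_i=1$, and let $\NN$ be its graded maximal ideal. For a graded $P$-module $C$, we give $\gr C=\bigoplus_{i,j}[\NN^iC/\NN^{i+1}C]_j$ the bigrading by \emph{order} $i$ and \emph{degree} $j$. Thus $\gr P=k[X_1,\ldots,X_u,Y_1,\ldots,Y_v]$, where $X_i$ has bidegree $(1,0)$ and $Y_i$ has bidegree $(1,1)$. The next lemma is a graded form of known results \cite{bhu,hi}.

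\begin{lemma}\label{lem:lin}
Let $C$ be a graded Ulrich $P$-module, and let $F_i=\bigoplus_qP(-q)^{\beta_{i,q}}$ be the terms of its minimal graded free resolution. Then the terms of the minimal bigraded free resolution of $\gr C$ are $\bigoplus_q(\gr P)(-i,-q)^{\beta_{i,q}}$.
\end{lemma}
\begin{proof}
With $\theta$ as above, $\gr C$ is the module of polynomials in the initial forms of $\theta$ with coefficients in $C/\NN C$. Hence it is Cohen-Macaulay, and its resolution is linear with respect to the order.

Let $E$ be any graded module such that $\gr E$ has a linear resolution, and let $0\to E'\to F\to E\to0$ be a minimal graded free cover. The kernel of $\gr F\to\gr E$ is $\bigoplus_i(E'\cap\NN^iF)/(E'\cap\NN^{i+1}F)$, and it is generated in order one. So
$$
E'\cap\NN^{i+1}F=\NN^iE'+(E'\cap\NN^{i+2}F)\qquad(i\geq0).
$$
Iterating and using the Artin-Rees lemma, we get $E'\cap\NN^{i+1}F=\NN^iE'$. Thus the kernel is $(\gr E')(-1,0)$, and $\gr E'$ again has a linear resolution. The lemma follows by induction.
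\end{proof}

\begin{cor}\label{cor:zero}
In Lemma \ref{lem:lin}, suppose that $C_j=0$ for $j<0$ and that $C_0$ is a Cohen-Macaulay $\Lambda$-module of dimension $n$. Then $\gr_{\mm_0}C_0$ has Hilbert series $\mu(C_0)/(1-\lambda)^n$. In particular $e(C_0)=\mu(C_0)$.
\end{cor}
\begin{proof}
The degree zero parts of the two resolutions are minimal free resolutions of $C_0$ over $\Lambda$ and of $\gr_{\mm_0}C_0$ over $k[X_1,\ldots,X_u]$. They have the same length, and the second is linear. So $\gr_{\mm_0}C_0$ is Cohen-Macaulay, and its quotient by a linear system of parameters is concentrated in order zero.
\end{proof}

\section{A criterion for the base ring to be Gorenstein}\label{sec:nec}

In this section we show that a counterexample to Conjecture \ref{conj} is subject to two extremal conditions. We keep the notation $A$, $I$, $R$, $G$, $\MM$ and $\omega_j$ of Section \ref{sec:prel}.

\begin{thm}\label{thm:nec}
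Suppose that $h=\height I\geq3$, that $R$ is an almost Gorenstein graded ring and that $A$ is not Gorenstein. Then the following hold.
\begin{enumerate}
\item $a(G)=-1$.
\item $K_R$ has a minimal generator of degree at least $h-1$, and $K_G$ has a minimal generator of degree at least $h$.
\end{enumerate}
\end{thm}

We prepare the proof by fixing notation and proving two lemmas. Hypotheses and conclusions are unchanged by a flat local extension $A\to A'$ such that $\mm A'$ is the maximal ideal. So we assume that $A$ is complete with infinite residue field. Then $R$ is a graded quotient of a ring $P=\Lambda[Y_1,\ldots,Y_v]$ as in Section \ref{sec:prel}.

Take an exact sequence
\begin{equation}\label{eq:seq}
0\to R\to K_R(1)\to C\to0
\end{equation}
with $C$ zero or Ulrich, and let $\xi\in\omega_1$ correspond to the image of $1$. Then $C_j=\omega_{j+1}/I^j\xi$ for $j\geq0$, and $C_j=0$ for $j<0$. Put
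$$
D=K_A/A\xi,\qquad n=d-1\geq2,\qquad e=e(D).
$$
Since $A$ is not Gorenstein, $D\neq0$, and $D$ is Cohen-Macaulay of dimension $n$ by Fact \ref{fac:gtt}. The natural map $\pi_j\colon C_j\to D$ has kernel and cokernel annihilated by $I^{j+1}$. These therefore have dimension at most $d-h\leq n-2$. It follows that every $C_j$ with $j\geq0$ has dimension $n$ and multiplicity $e$. In particular $C\neq0$, so $C$ is an Ulrich $P$-module of dimension $d$. Its projective dimension is $c=u+v-d$. Let $\beta_{i,q}$ be its graded Betti numbers.

\begin{lemma}\label{lem:sym}
We have $\beta_{i,q}=\beta_{c-i,v-1-q}$. In particular, $\beta_{i,q}=0$ unless $0\leq q\leq v-1$.
\end{lemma}
\begin{proof}
Applying $\Hom_R(-,K_R)$ to \eqref{eq:seq} gives an exact sequence
$$
0\to R(-1)\to K_R\to\Ext^1_R(C,K_R)\to0
$$
in which $1$ maps to $\xi t$. Hence $\Ext^c_P(C,P(-v))\cong\Ext^1_R(C,K_R)\cong C(-1)$. So the $P(-v)$-dual of the minimal resolution of $C$ is the minimal resolution of $C(-1)$. The last assertion holds because $C$ vanishes in negative degrees.
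\end{proof}

For $j\geq0$ put $H_j(\lambda)=\sum_i\ell([\MM^iC/\MM^{i+1}C]_j)\lambda^i$. The filtration $[\MM^iC]_j$ of $C_j$ is $\mm$-stable, since $[\MM^{i+1}C]_j=\mm[\MM^iC]_j$ for $i\geq j$. So $H_j$ is a rational function whose expansion at $\lambda=1$ has the form
\begin{equation}\label{eq:exp}
H_j(\lambda)=\frac{e}{(1-\lambda)^n}+\frac{\sigma_j}{(1-\lambda)^{n-1}}+\cdots .
\end{equation}

\begin{lemma}\label{lem:rec}
We have $\sigma_j+je=(2j+1)\sigma_0$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Put $\Phi(\lambda,\tau)=\sum_{j\geq0}\lambda^{-j}H_j(\lambda)\tau^j$. This is the Hilbert series of $\gr C$, with $\lambda$ recording the $X_i$ and $\tau$ recording the $Y_i$. By Lemma \ref{lem:lin},
$$
\Phi(\lambda,\tau)=\frac{\sum_{i,q}(-1)^i\beta_{i,q}\lambda^{i-q}\tau^q}{(1-\lambda)^u(1-\tau)^v}.
$$
By Lemma \ref{lem:sym}, the numerator has degree less than $v$ in $\tau$, and
\begin{equation}\label{eq:fe}
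\Phi(\lambda^{-1},\tau^{-1})=-(-\lambda)^n\,\tau\,\Phi(\lambda,\tau).
\end{equation}
The degree bound shows that there is a polynomial $\Pi(j,\lambda)$ in $j$, with coefficients in $\mathbb{Q}(\lambda)$, such that $\Pi(j,\lambda)=\lambda^{-j}H_j(\lambda)$ for all $j\geq0$. By reciprocity \cite[Proposition 4.2.3]{sta}, $\Phi(\lambda,\tau^{-1})=-\sum_{j\geq1}\Pi(-j,\lambda)\tau^j$. Thus \eqref{eq:fe} says that
\begin{equation}\label{eq:pi}
\Pi(-1-j,\lambda^{-1})=(-\lambda)^n\,\Pi(j,\lambda).
\end{equation}

Expand $\Pi$ at $\lambda=1$. The coefficients are polynomials in $j$, and by \eqref{eq:exp}
$$
\Pi(j,\lambda)=\frac{e}{(1-\lambda)^n}+\frac{\rho(j)}{(1-\lambda)^{n-1}}+\cdots,
$$
where $\rho(j)=\sigma_j+je$ for $j\geq0$. Since $(1-\lambda^{-1})^{-1}=-\lambda/(1-\lambda)$, comparison of the second terms in \eqref{eq:pi} gives $\rho(-1-j)=-\rho(j)$.

It remains to show that $\deg\rho\leq1$, for then $\rho(j)=(2j+1)\rho(0)$. The module $\gr C$ has dimension $n+1$. Passing to an initial module and decomposing its set of standard monomials, we can write $\Phi$ as a finite sum of terms
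$$
\frac{\lambda^p\tau^q}{(1-\lambda)^a(1-\tau)^b}\qquad\mbox{with }a+b\leq n+1 .
$$
For large $j$, the coefficient of $\tau^j$ in such a term is zero if $b=0$, and is a polynomial in $j$ of degree $b-1\leq n-a$ otherwise. Only terms with $a\geq n-1$ contribute to $\rho$. Hence $\deg\rho\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
We begin with 1. Write the Hilbert series of $\gr_\mm D$ as $e(1-\lambda)^{-n}+\sigma(1-\lambda)^{1-n}+\cdots$. Since $I\subseteq\mm$, the map $\pi_j$ sends $[\MM^{i+1}C]_j$ into $\mm^{i+1}D$. Its cokernel has dimension at most $n-2$. Therefore, for fixed $j$,
$$
\ell(C_j/[\MM^{i+1}C]_j)\geq\ell(D/\mm^{i+1}D)-O(i^{n-2}).
$$
The terms of degree $n$ in $i$ agree on the two sides, so $\sigma_j\geq\sigma$. By Lemma \ref{lem:rec}, $(2j+1)\sigma_0\geq je+\sigma$ for all $j$, whence
$$
\sigma_0\geq e/2>0 .
$$
If $\omega_1=K_A$, then $C_0=D$ is Cohen-Macaulay, and $\sigma_0=0$ by Corollary \ref{cor:zero}. This is impossible. So $\omega_1\neq K_A$, that is, $a(G)=-1$.

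We turn to 2. In the exact sequence $0\to C_0\to D\to K_A/\omega_1\to0$, the middle term has depth $n$, and the last term is nonzero of dimension at most $d-h<n$. Hence $\depth C_0\leq d-h+1$. The projective dimension $p$ of $C_0$ over $\Lambda$ thus satisfies $p\geq u-d+h-1$.

The degree zero part of the minimal resolution of $C$ is the minimal resolution of $C_0$, so $\beta_{p,0}\neq0$. By Lemma \ref{lem:sym}, $\beta_{c-p,v-1}\neq0$. In the minimal resolution of $\gr C$, every basis element has nonzero image, and the entries of the differentials are linear forms in the $X_i$ and $Y_i$. So $\beta_{i,q}\neq0$ with $i\geq1$ implies $\beta_{i-1,q}\neq0$ or $\beta_{i-1,q-1}\neq0$. After $c-p$ steps we reach $\beta_{0,q}\neq0$ with
$$
q\geq v-1-(c-p)=d-1-u+p\geq h-2 .
$$
As $C$ is a quotient of $K_R(1)$, the module $K_R$ has a minimal generator of degree at least $h-1\geq2$. The assertion on $K_G$ follows from Lemma \ref{lem:top}.
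\end{proof}

\begin{cor}\label{cor:true}
Conjecture \ref{conj} is true in each of the following cases.
\begin{enumerate}
\item $a(G)\leq-2$. This holds if $I$ is generated by a subsystem of parameters, and if $I^{d-1}=QI^{d-2}$ for a parameter ideal $Q\subseteq I$.
\item $K_G$ is generated in a single degree.
\item $I=\mm$.
\item $I=J^l$, where $l\geq2$ and $J$ is an $\mm$-primary ideal such that $\RR(J)$ is Cohen-Macaulay.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $R$ is an almost Gorenstein graded ring and $A$ is not Gorenstein. We may assume that $A/\mm$ is infinite. Cases 1 and 2 contradict Theorem \ref{thm:nec} directly. In the two instances listed in 1, we have $a(G)=-\height I$ and $\overline G_{d-1}=0$ respectively, so indeed $a(G)\leq-2$.

In case 3, Theorem \ref{thm:nec} and Lemma \ref{lem:top} give a socle element of $\overline G$ of degree zero. Since $\overline G_0$ is a field, $\overline G=\overline G_0$. Then $\mm=Q$ and $A$ is regular, a contradiction.

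In case 4, let $\omega'_j$ be the filtration attached to $J$. By Lemma \ref{lem:top}, $K_{\RR(J)}$ is generated in degrees at most $d-1$, so $\omega'_{j+1}=J\omega'_j$ for $j\geq d-1$. Now $R$ is the $l$-th Veronese subring of $\RR(J)$, so $K_R=\bigoplus_{i\geq1}\omega'_{il}t^i$. Since $(d-2)l\geq d-1$, this module is generated in degrees at most $d-2$. This contradicts Theorem \ref{thm:nec}.
\end{proof}

\begin{remark}
The first instance of case 1 is the part of \cite[Theorem 1.3]{grtt} which led to the conjecture. For nearly Gorenstein Rees algebras, Endo and Yoshida \cite[Theorem 2.10]{ey} found a similar role for the $a$-invariant: if $a(G)\leq-2$, then $A$ is nearly Gorenstein. Their proof uses trace ideals.
\end{remark}

\section{Counterexamples of arbitrary height}\label{sec:counter}

By Theorem \ref{thm:nec} and Lemma \ref{lem:top}, an $\mm$-primary counterexample needs a ring $\overline G$ with socle elements in degree $0$ and in degree $d-1$. In this section we produce such rings. We start with a graded ring of $a$-invariant $-1$ and adjoin elements which are kept outside the ideal.

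\begin{thm}\label{thm:counter}
Let $k$ be a field and $d\geq3$. For each of the following conditions, there are a $d$-dimensional Cohen-Macaulay local ring $(A,\mm)$, essentially of finite type over $k$, and an $\mm$-primary ideal $I$ satisfying the condition, such that $\RR(I)$ is an almost Gorenstein graded ring.
\begin{enumerate}
\item $A$ has type $2$ and is not almost Gorenstein, $I$ is generated by $d+1$ elements, and $A$ is a normal domain if $\operatorname{char}k\neq2$.
\item $A$ has type $2r+1$, where $r$ is a prescribed positive integer.
\end{enumerate}
\end{thm}

Both assertions come from one construction. Put $n=d-1$. Let $T$ be a $d$-dimensional standard graded Cohen-Macaulay $k$-algebra, $\nn=T_+$ and $K=K_T$. Let $\pp$ be an ideal of $T$ generated by linear forms. We assume the following.
\begin{enumerate}
\item[(a)] $K$ is generated by $r$ linearly independent elements of degree $1$.
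\item[(b)] $B=T/\pp$ is a polynomial ring in $n$ variables, and $K/\pp K\cong B(-1)^r$.
\end{enumerate}
Put $L=\pp K$. This is a maximal Cohen-Macaulay $T$-module generated in degree $2$.

\begin{lemma}\label{lem:con}
Let $\widetilde A=T\oplus L$ be a commutative $T$-algebra in which the product of any two elements of $L$ lies in $\nn$. Put $A=\widetilde A\otimes_TT_\nn$ and $I=\nn A$. Then $A$ is a $d$-dimensional Cohen-Macaulay local ring, $I$ is primary to its maximal ideal, and $\RR(I)$ is an almost Gorenstein graded ring. If $L\cdot L=0$, then $A$ has type $2r+1$.
\end{lemma}
\begin{proof}
The ring $A$ is a maximal Cohen-Macaulay $T_\nn$-module, and $A/I=k\oplus L/\nn L$ is local because the second summand has square zero. This gives the assertions on $A$ and $I$. We omit the localization at $\nn$ from the notation below.

From $0\to L\to K\to B(-1)^r\to0$ we obtain an exact sequence
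$$
0\to T\to\Hom_T(L,K)\to B(1-n)^r\to0 .
$$
So $\Hom_T(L,K)$ is minimally generated by the inclusion and $r$ maps of degree $n-1\geq1$. In particular,
\begin{equation}\label{eq:alpha}
\alpha(L)\subseteq L+\nn^2K\qquad\mbox{for all }\alpha\in\Hom_T(L,K).
\end{equation}
If $L\cdot L=0$, then $z\in L$ acts on $K_A=K\oplus\Hom_T(L,K)$ by $z(b,\alpha)=(\alpha(z),0)$. By \eqref{eq:alpha}, $\mm K_A=\nn K_A$. Hence the type of $A$ is $r+(r+1)$.

We now study the Rees algebra. The ring $R'=T[\nn t]$ is the Segre product of $T$ with a polynomial ring in two variables, and $a(T)=-1$. By \cite[Theorems 4.2.3 and 4.3.1]{gw}, $R'$ is Cohen-Macaulay and its canonical module is the Segre product of the canonical modules, namely $\bigoplus_{j\geq1}K_{\geq j+1}t^j$. From now on $R'$ is graded by $t$, and $\NN$ is its graded maximal ideal. Put
$$
\Omega=K_{R'}(1)=\bigoplus_{j\geq0}\nn^{j+1}Kt^j,\qquad
M=\bigoplus_{j\geq0}\nn^jLt^j\subseteq\Omega,\qquad W=\Omega/M .
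$$
Both $\Omega$ and $M$ are generated in degree zero.

Let $\bb=B_+$. Since $\nn^{j+1}K=K_{\geq j+2}$ and $\nn^jL=L_{\geq j+2}$, the module $W$ is a direct sum of $r$ copies of the ideal $\bb B[\bb t]$ of $B[\bb t]$. The ring $B[\bb t]$ is the determinantal ring of the $2$-minors of a generic $2\times n$ matrix. It is a Cohen-Macaulay domain of dimension $d$ and multiplicity $n$. The ideal $\bb B[\bb t]$ has $n$ minimal generators, and its quotient is a polynomial ring of dimension $d-1$. Therefore $W$ is an Ulrich $R'$-module of dimension $d$, and $M$ is a maximal Cohen-Macaulay $R'$-module.

We have $I^j=\nn^j\oplus\nn^jL$, so $R=\RR(I)=R'\oplus M$ with $M\cdot M\subseteq R'$. Thus $R$ is Cohen-Macaulay, $a(R)=-1$, and
$$
K_R(1)=\Hom_{R'}(R,\Omega)=\Omega\oplus\Hom_{R'}(M,\Omega).
$$
Let $\iota\colon M\to\Omega$ be the inclusion and put $\xi=(0,\iota)$, an element of degree zero. For $a\in R'$ and $z\in M$ we have $(a+z)\xi=(z,a\iota)$. Dualizing $0\to M\to\Omega\to W\to0$ shows that $a\mapsto a\iota$ is injective with cokernel $\Ext^1_{R'}(W,\Omega)$. Hence $R\to K_R(1)$, $1\mapsto\xi$, is injective, and its cokernel is
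$$
C\cong W\oplus\Ext^1_{R'}(W,\Omega)
$$
as an $R'$-module. By Lemma \ref{lem:dual}, $C$ is Ulrich over $R'$.

The graded maximal ideal of $R$ is $\MM=\NN+M=\NN+R'L$. It suffices to prove that $LC\subseteq\NN C$. For then $\MM^iC=\NN^iC$ for all $i$, so $\mu(C)$ and $e(C)$ are the same over $R$ as over $R'$. An element $z\in L$ acts on $K_R(1)$ by
$$
z(b,\alpha)=(\alpha(z),\gamma_{z,b}),\qquad\mbox{where }\gamma_{z,b}(z')=(zz')b .
$$
We treat the two components separately.

For the first, we may assume that $\alpha$ is homogeneous, and its degree is then nonnegative. If the degree is positive, then $\alpha(z)\in\Omega_{\geq1}\subseteq\NN\Omega$. If it is zero, then $\alpha(z)\in L+\nn\Omega_0$ by \eqref{eq:alpha}. Since $(L,0)=L\xi$, the class of $(\alpha(z),0)$ lies in $\NN C$ in both cases.

For the second, let $\kappa\in K$. Since $L\cdot L\subseteq\nn$, the rule $z'\mapsto(zz')\kappa$ sends $\nn^jL$ into $\nn^{j+1}K$. So it defines an element $\gamma_{z,\kappa}$ of $\Hom_{R'}(M,\Omega)$, although $\kappa$ need not belong to $\Omega$. Every $b\in\Omega$ can be written as $\sum a_i\kappa_i$ with $a_i\in\nn R'$ and $\kappa_i\in K$. Hence $\gamma_{z,b}=\sum a_i\gamma_{z,\kappa_i}\in\NN\Hom_{R'}(M,\Omega)$. This proves $LC\subseteq\NN C$.
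\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $S=k[x_1,x_2,y_1,\ldots,y_n]$. For 2, put
$$
T=S/(x_1^n)\otimes_kk[s_1,\ldots,s_r]/(s_1,\ldots,s_r)^2,\qquad\pp=(x_1,x_2,s_1,\ldots,s_r).
$$
The first factor is Gorenstein with $a$-invariant $-2$. The canonical module of the second factor is minimally generated by $r$ elements of degree $-1$. So (a) and (b) hold, and we apply Lemma \ref{lem:con} with $L\cdot L=0$.

For 1, put
$$
f=x_1^{n-1}y_n+x_2^n+y_1^n,\qquad g=y_1\cdots y_{n-1},\qquad T=S/(x_2^2g-x_1f),
$$
and $\pp=(x_1,x_2)T$. The equation of $T$ has degree one in $y_n$ with coprime coefficients, so $T$ is a domain. Its total degree is $d$, so $K=T(-1)$. Thus (a) and (b) hold with $r=1$ and $L=\pp(-1)$.

Adjoin to the fraction field of $T$ an element $w$ with $w^2=g/x_1$, and put $z_i=x_iw$. Then
$$
z_1^2=x_1g,\qquad z_1z_2=x_2g,\qquad z_2^2=f .
$$
So $\widetilde A=T\oplus\pp w$ is a ring as in Lemma \ref{lem:con}. Hence $\RR(I)$ is an almost Gorenstein graded ring for $I=(x_1,x_2,y_1,\ldots,y_n)A$, an ideal with $d+1$ generators.

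We claim that
\begin{equation}\label{eq:pres}
\widetilde A\cong S[z_1,z_2]\Big/\left((z_2^2-f)+I_2\begin{pmatrix}x_1&x_2&z_1\\ z_1&z_2&g\end{pmatrix}\right).
\end{equation}
The right side maps onto $\widetilde A$, and it is generated over $S$ by $1$, $z_1$, $z_2$. In it we have
$$
x_2^2g=x_1f,\qquad x_2z_1=x_1z_2,\qquad fz_1=x_2gz_2 .
$$
The first equality makes it a $T$-module. The other two correspond to generators of the module of relations between $x_1$ and $x_2$ over $T$. So $T\oplus\pp$ maps onto the right side, and this map is inverse to the first one. This proves \eqref{eq:pres}.

Let $S'$ be the localization of $S[z_1,z_2]/(z_2^2-f)$ at the ideal of the variables. It is a Gorenstein ring of dimension $d+2$ and embedding dimension $d+3$. The ring $A$ is its quotient by the $2$-minors in \eqref{eq:pres}, which generate an ideal of grade two. By the Hilbert-Burch theorem, $K_A$ is the cokernel of the map $S'^3\to S'^2$ given by that matrix. So $A$ has type $2$.

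Suppose that $A$ is almost Gorenstein. By Fact \ref{fac:gtt}, there is a minimal generator $\eta$ of $K_A$ such that $K_A/A\eta$ is Ulrich of dimension $d-1$. This module is isomorphic to a quotient ring of $S'$ by three elements. That ring is Cohen-Macaulay of multiplicity one, so it is regular of dimension $d-1$. But its embedding dimension is at least $(d+3)-3=d$, a contradiction.

Finally assume $\operatorname{char}k\neq2$. Since $\widetilde A$ is Cohen-Macaulay, it suffices to show that $\widetilde A_\qq$ is regular for every prime $\qq$ of height one. After inverting $x_1$ we can eliminate $z_2$ and $y_n$ from \eqref{eq:pres}, and obtain the normal ring
$$
k[x_1^{\pm1},x_2,y_1,\ldots,y_{n-1},z_1]/(z_1^2-x_1y_1\cdots y_{n-1}).
$$
So let $x_1\in\qq$. Then $z_1\in\qq$, and
$$
\widetilde A/(x_1,z_1)=k[x_2,y_1,\ldots,y_n,z_2]/(z_2^2-x_2^n-y_1^n,\ x_2g).
$$
This ring is finite over $k[x_2,y_1,\ldots,y_n]$, and $\dim\widetilde A/\qq=n$. Hence $\qq$ contracts to the ideal of that polynomial ring generated by one of the variables $\zeta\in\{x_2,y_1,\ldots,y_{n-1}\}$. Since $x_2^n+y_1^n\notin(\zeta)$, we see that $z_2\notin\qq$ and that $\widetilde A/(x_1,z_1,\zeta)$ is reduced of dimension $n$. Therefore $\qq\widetilde A_\qq=(x_1,z_1,\zeta)$. In $\widetilde A_\qq$ we have $z_1=x_2g/z_2\in(\zeta)$ and $x_1=x_2z_1/z_2\in(\zeta)$. So $\qq\widetilde A_\qq$ is principal. Thus the local ring $A$ is normal, and hence a domain.
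\end{proof}

\begin{remark}
Adjoining variables to $A$, localizing and extending $I$ changes neither the type of $A$ nor $\mu(C)$ and $e(C)$. So Conjecture \ref{conj} fails for every pair $\dim A\geq\height I\geq3$. By Corollary \ref{cor:true}, an ideal generated by $\height I$ elements is never a counterexample, so the number $d+1$ in Theorem \ref{thm:counter} is the least possible.
\end{remark}

\begin{remark}
Idealizations are a known source of almost Gorenstein local rings; see \cite[Section 6]{gmp} and \cite[Section 6]{gtt}, and see \cite{ik} for algebras of the form $T\oplus L$ with nonzero multiplication. The description of $C$ as the sum of a module and its dual follows that pattern. The additional requirement here is that $R'\oplus M$ be a Rees algebra, and this is arranged by taking $M$ generated in degree zero.
\end{remark}

\section{A counterexample with a normal Rees algebra}\label{sec:toric}

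The ideals of Section \ref{sec:counter} are not integrally closed, since $L^2\subseteq I^2$ in those examples. In this section we show that normality of the Rees algebra does not rescue the conjecture.

Let $k$ be any field, and let $\widetilde A=k[x,y,yz,yz^2,yz^3]\subseteq k[x,y,z]$. This ring is spanned by the monomials $x^ay^bz^c$ with $a\geq0$ and $0\leq c\leq3b$. It is a polynomial ring in one variable over the coordinate ring of the twisted cubic, so it is normal of dimension $3$ and type $2$. Give $x^ay^bz^c$ the weight $2a+3b+c$.

\begin{thm}\label{thm:toric}
Let $A$ be the localization of $\widetilde A$ at its monomial maximal ideal, and let $I$ be generated by the monomials of $\widetilde A$ of weight at least $6$. Then $\height I=3$, and $\RR(I)$ is a normal almost Gorenstein graded ring, while $A$ is not Gorenstein.
\end{thm}
\begin{proof}
We work over $\widetilde A$. First we show that every monomial $x^ay^bz^c$ of $\widetilde A$ of weight at least $12$ is divisible in $\widetilde A$ by a monomial of weight exactly $6$. If $a\geq3$, take $x^3$. If $c\geq3$, take $yz^3$. If $a,c\leq2$ and $b\geq3$, take $y^2$. The only remaining monomial is $(xyz)^2$, and we take $xyz$.

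It follows that $I^j$ is spanned by the monomials of weight at least $6j$. So $R=\RR(I)$ is spanned by the monomials $x^ay^bz^ct^j$ at which the five linear forms
$$
a,\qquad c,\qquad3b-c,\qquad j,\qquad2a+3b+c-6j
$$
are nonnegative. Thus $R$ is a normal affine semigroup ring. By \cite[Theorem 6.3.5]{bh}, it is Cohen-Macaulay and $K_R$ is spanned by the monomials at which all five forms are positive.

At $\xi=xyz^2t\in[K_R]_1$ the forms take the values $1,2,1,1,1$. So $C=K_R(1)/R\xi$ has as a basis the monomials of $K_R$ with $c=1$. It is a module over the quotient ring $\overline R$ of $R$ spanned by the monomials with $c=0$, that is, by the $x^ay^bt^j$ with $a,b,j\geq0$ and $2a+3b\geq6j$. Dividing by $xyzt$ identifies $C$ with the ideal of $\overline R$ spanned by the monomials with $2a+3b>6j$.

We have $\overline R=k[x,y,U,V,W]$, where $U=x^3t$, $V=x^2yt$ and $W=y^2t$. These elements satisfy $xV=yU$, $yV=x^2W$ and $V^2=xUW$. So $\overline R/(x,W,y-U)$ is a quotient of $k[y,V]/(y,V)^2$. As $\dim\overline R=3$, this gives $e(C)=e(\overline R)\leq3$. On the other hand, $x$, $y$ and $V$ belong to $C$ and are part of a minimal system of generators of the graded maximal ideal of $\overline R$. So $\mu(C)\geq3$. Since $C$ is Cohen-Macaulay by Fact \ref{fac:gtt}, it is Ulrich.
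\end{proof}

\begin{remark}
Here $xyz\in K_A\setminus\omega_1$, and $V$ corresponds to a minimal generator of $K_R$ of degree $2$, as Theorem \ref{thm:nec} requires. We do not know whether a counterexample of height at least four can have a normal Rees algebra.
\end{remark}

\section{Almost Gorenstein property of Rees algebras of $p_g$-ideals}\label{sec:pg}

In this section we apply Corollary \ref{cor:zero} in height two. Let $(A,\mm)$ be a two-dimensional excellent normal local domain over an algebraically closed field $k\cong A/\mm$. Okuma, Watanabe and Yoshida \cite{owy} showed that an $\mm$-primary ideal $I$, other than a parameter ideal, is a \emph{$p_g$-ideal} if and only if $I^2=QI$ for a parameter ideal $Q\subseteq I$ and all powers of $I$ are integrally closed. In this case $\RR(I)$ is a Cohen-Macaulay normal domain. By \cite[Theorem 1.3]{gmty2}, it is an almost Gorenstein graded ring if $A$ is Gorenstein. The same is conjectured for all $A$ in \cite[Conjecture 2.3]{gmty2}.

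\begin{thm}\label{thm:pg}
Let $T$ be the homogeneous coordinate ring of a smooth curve of genus $2$ and degree $5$ in $\mathbb{P}^3_k$. Let $(A,\mm)$ be its localization at $T_+$, and let $x$ be a general linear form. Then $I=xA+\mm^2$ is a $p_g$-ideal, and $\RR(I)$ is not an almost Gorenstein graded ring.
\end{thm}
\begin{proof}
The ring $T$ is normal. Over the polynomial ring $S$ in four variables it has the well-known resolution $0\to S(-4)^2\to S(-2)\oplus S(-3)^2\to S$. So $K=K_T$ is generated in degree $0$, and the Hilbert series of $T$ and $K$ are
$$
\frac{1+2\lambda+2\lambda^2}{(1-\lambda)^2}\qquad\mbox{and}\qquad\frac{2+2\lambda+\lambda^2}{(1-\lambda)^2}.
$$
The Hilbert functions of $T/xT$ and $K/xK$ are therefore $1,3,5,5,\ldots$ and $2,4,5,5,\ldots$. Choose a linear form $y$ such that $x,y$ is a system of parameters, and put $Q=(x,y^2)$. Then $\mm^4=y^2\mm^2+x\mm^3$, which gives $I^2=QI$.

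Consider the filtration $J_l=\sum_{i\geq0}x^i\mm^{l-2i}$, where $\mm^p=A$ for $p\leq0$. If $\{b\}$ is a homogeneous basis of $T$ over $k[x]$, then $J_l\cap T$ is spanned by the $x^ib$ with $2i+\deg b\geq l$. So the associated graded ring of this filtration is a polynomial ring in one variable over $T/xT$. It is reduced, because $x$ is general. Hence every $J_l$ is integrally closed. Since $I^j=J_{2j}$, the ideal $I$ is a $p_g$-ideal.

We use the notation of Fact \ref{fac:filt}. By Lemma \ref{lem:top},
$$
\ell(K_A/\omega_1)=\ell(\overline G_1)=\ell(A/Q)-\ell(A/I)=10-4=6 .
$$
Also $IK_A\subseteq\omega_1$ and $\ell(K_A/IK_A)=2+4=6$. So $\omega_1=IK_A$. This module is generated by two elements of degree $1$ and five elements of degree $2$.

Suppose that $\RR(I)$ is an almost Gorenstein graded ring, and take \eqref{eq:seq} with $\xi\in\omega_1$. Then $C_0=\omega_1/A\xi$ has finite colength in $D=K_A/A\xi$, which is Cohen-Macaulay of dimension one. So $C_0$ is Cohen-Macaulay, and $\mu(C_0)=e(C_0)=e(D)$ by Corollary \ref{cor:zero}.

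Let $\xi^*\in K$ be the initial form of $\xi$, and let $\delta\geq1$ be its degree. Since $T$ is a domain and $K$ is torsion-free, $\gr_\mm D=K/T\xi^*$. Computing its Hilbert function in a large degree $j$, we get
$$
e(D)=(5j+1)-(5(j-\delta)-1)=5\delta+2 .
$$
If $\delta=1$, then $\xi\notin\mm\omega_1$, so $\mu(C_0)\leq6<7=e(D)$. If $\delta\geq2$, then $\mu(C_0)\leq7<12\leq e(D)$. Both cases are contradictory.
\end{proof}

\end{document}
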